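\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title[Energy loss and necks for biharmonic maps]
{Energy loss and necks for biharmonic maps from non-collapsed
degenerating Einstein 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Zhu stated that the energy identity and the no neck property hold for
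extrinsic or intrinsic biharmonic maps of bounded energy from non-collapsed
degenerating Einstein 4-manifolds into any compact target. We show that this
statement is false. Both conclusions fail for a sequence of extrinsic
biharmonic maps from Ricci flat K3 surfaces with a single Eguchi--Hanson
bubble. We also give a short proof of a corrected theorem for both kinds of
maps. It computes the energy lost in each neck from one Poho\v{z}aev constant
and decides when the image of the neck shrinks to a point. The original
conclusions follow if the target is homogeneous (and equivariantly embedded, in
the extrinsic case), or if the domain does not degenerate.
\end{abstract}

\maketitle

\section{Introduction}

In a scale invariant variational problem, a sequence of solutions with bounded
energy may split into a weak limit and several bubbles. A compactness theory
has to decide whether anything remains in the annuli, called necks, that join
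these pieces. This paper treats the question for biharmonic maps on
4-manifolds whose Einstein metrics degenerate.

Let $N\subset\R^K$ be a closed submanifold. For $u:(M^4,g)\to N$, let $\tau(u)$
be the part of $\Delta u$ tangent to $N$. Smooth critical points of
\[
\int_M|\Delta u|^2\qquad\text{and}\qquad\int_M|\tau(u)|^2
\]
are called \emph{extrinsic} and \emph{intrinsic biharmonic maps},
respectively. Regarding $u$ as $\R^K$-valued, we define its energy on $\Omega$
by
\[
E(u,\Omega)=\int_\Omega|\nabla^2u|^2+|\nabla u|^4 .
\]
We omit $\Omega$ when it is the whole domain.

On domains in $\R^4$, the energy in the necks tends to zero (the \emph{energy
identity}) by Hornung--Moser \cite{HM}, Wang--Zheng \cite{WZ} and
Laurain--Rivi\`ere \cite{LR}. So does the oscillation (the \emph{no neck
property}), by Liu--Yin \cite{LY}. A varying domain can destroy both
properties. For harmonic maps from degenerating surfaces this was shown by
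Parker \cite{Pa}, and Zhu \cite{Zh} expressed the defects through the Hopf
differential.

Now let $(M_j,g_j)$ be closed Einstein 4-manifolds, and let $u_j:M_j\to N$ be
biharmonic maps, all extrinsic or all intrinsic. Assume that for some
$\Lambda$,
\begin{equation}\label{hyp}
|\Ric_{g_j}|+\operatorname{diam}M_j+\frac1{\operatorname{vol}M_j}
+\int_{M_j}|\Rm_{g_j}|^2+E(u_j)\le\Lambda .
\end{equation}
A subsequence of $M_j$ converges to an orbifold $M_\infty$, and Ricci flat ALE
(asymptotically locally Euclidean) spaces bubble off at its singular points.
The maps have a limit $u_\infty$ on $M_\infty$. They also have bubbles defined
on $\R^4$, on the ALE spaces, and on cones $\R^4/\Gamma$. The main theorem of
Chen and Zhu \cite[Theorem 1.2]{CZ} asserts, for every $N$, that these limits
account for all the energy and that the images of adjacent limits are at
distance zero. (We refer throughout to the arXiv version of \cite{CZ}.) That
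theorem cannot be proved as stated, because of the following example.

\begin{thm}\label{thmA}
There are Ricci flat metrics $g_j$ on a K3 surface $M$, and a closed
submanifold $N\subset\R^K$ diffeomorphic to $S^1\times\CP^2$, with the
following properties. The limit orbifold has one singular point, and the only
ALE bubble is the Eguchi--Hanson space $X$. For every $\theta\ge0$ there are,
along a subsequence, extrinsic biharmonic maps $u_j:(M,g_j)\to N$ such that
\eqref{hyp} holds and:
\begin{itemize}
\item[(a)] $u_j\to u_\infty$ smoothly away from the singular point, and the
only nonconstant bubble is a map $\omega:X\to N$;
\item[(b)] $\lim_jE(u_j)=E(u_\infty)+E(\omega)+\theta$;
\item[(c)] the images of $u_\infty$ and $\omega$ are at distance at least $2$.
\end{itemize}
\end{thm}

The maps are local minimizers. Their action on second cohomology keeps
$u_\infty$ and $\omega$ nonconstant, and the shape of $N$ holds these two maps
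over opposite points of $S^1$. The neck has to travel between those points.
Li and Wang \cite{LW} earlier used minimizers with long geodesic necks to
disprove the energy identity for $\alpha$-harmonic maps.

To say what is true, we attach two numbers to each neck. Its length $T_j$ is
the logarithm of the ratio of its radii. Its \emph{Poho\v{z}aev constant}
$p_j$ is an integral over its middle, defined in \eqref{defP}. We call a neck
\emph{degenerating} if it surrounds an ALE bubble, and \emph{ordinary}
otherwise. We call $N$ \emph{homogeneous} if each tangent space is spanned by
Killing fields of $N$, where in the extrinsic case these fields must be
restrictions of Killing fields of $\R^K$. Round spheres are examples.

\begin{thm}\label{thmB}
Assume \eqref{hyp}. After passing to a subsequence, there are finitely many
bubbles $\omega^i$ and necks $\cN^l_j\subset M_j$, with lengths $T^l_j$ and
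Poho\v{z}aev constants $p^l_j$, for which the following hold.

\smallskip\noindent\textbf{Generalized energy identity:}
\[
\lim_jE(u_j)=E(u_\infty)+\sum_iE(\omega^i)+2\sum_l\lim_j|p^l_j|\,T^l_j .
\]

\noindent\textbf{No neck criterion:} $\osc_{\cN^l_j}u_j\to0$ if and only if
$|p^l_j|(T^l_j)^2\to0$. In that case the images of the two limits joined by
this neck are at distance zero.

\smallskip\noindent\textbf{Vanishing:} if the neck is ordinary, or if $N$ is
homogeneous, then $|p^l_j|\le Ce^{-T^l_j/2}$.
\end{thm}

Thus both conclusions of \cite[Theorem 1.2]{CZ} hold for homogeneous targets,
with any number of bubbles. The treatment of ordinary necks is local and does
not use the Einstein equation, so it also proves the fixed domain theorem
\cite[Theorem 1.1]{CZ} for every target. One case is not decided here. For
intrinsic maps into a non-homogeneous target we obtain the criteria above, but
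we do not know whether they can fail. The argument of \cite{CZ} does not
settle this case; see Remark \ref{gap}.

The approach of \cite{CZ} constructs two coordinate systems on the whole neck,
estimates the tangential energy by a three circle theorem, and treats the
radial energy by differential inequalities. We replace the coordinates by one
vector field $Z$ with $\nabla Z$ close to the identity, so we need neither
them nor Ozuch's coordinates \cite{Oz}. We replace the two energy estimates by
one blow-up argument, which covers both kinds of maps and both kinds of necks.
It shows that $u_j$ is locally modelled on $q\log|x|$, with $|q|$ determined
by $p_j$. Arguments of this type are standard in gluing theory (see e.g.\
\cite{BM}) and are close to the three circle method of \cite{Si,LY}. Our
Poho\v{z}aev identity is the usual stationarity identity, cf.\ \cite{CWY,LMO}.
The form of Theorem \ref{thmB} follows \cite{Zh}. Symmetries of the target
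were used to exclude necks in \cite{BL,BR}.

Section \ref{secpre} lists the background. Section \ref{secgeo} constructs
$Z$, and Section \ref{secneck} contains the neck analysis. Theorem \ref{thmB}
is proved in Section \ref{secblow} and Theorem \ref{thmA} in Section
\ref{secex}. The appendices prove two lemmas needed only for the example.

\section{Preliminaries}\label{secpre}

The letter $C$ denotes constants independent of $j$. We write
$\lambda_j\ll\lambda_j'$ if $\lambda_j/\lambda_j'\to0$.

\subsection{Limits of non-collapsed Einstein manifolds}
We use the same compactness theory as \cite{CZ}. Parts (G2) and (G3) below are
the neck results of \cite[Propositions 3 and 4]{Ba}.

\begin{thm}[\cite{An,BKN,Ba}]\label{einstein}
Under \eqref{hyp}, a subsequence of $(M_j,g_j)$ converges in the
Gromov--Hausdorff sense to a compact Einstein orbifold $M_\infty$ with finitely
many singular points, and smoothly away from them. For each singular point
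there are points $x_j$ converging to it, scales $r_j\to0$, a number
$\kappa>0$, and a nontrivial finite group $\Gamma\subset O(4)$ acting freely on
$S^3$, such that with $r=d(x_j,\cdot)$:
\begin{itemize}
\item[(G1)] $(M_j,r_j^{-2}g_j,x_j)$ converges to a non-flat Ricci flat ALE
orbifold, smoothly away from its finitely many singular points;
\item[(G2)] if $r_j\ll\lambda_j\ll1$, then $(M_j,\lambda_j^{-2}g_j,x_j)$
converges to $\R^4/\Gamma$, smoothly away from the vertex;
\item[(G3)] $r^2|\Rm|\le C\big(r^\kappa+(r_j/r)^\kappa\big)$ for
$Cr_j\le r\le1/C$.
\end{itemize}
The same holds for the rescaled sequence at each singular point of the ALE
orbifold, and this iteration ends after finitely many steps.
\end{thm}

\subsection{Biharmonic maps of small energy}
The difference $\Delta u-\tau(u)$ is a quadratic form in $\nabla u$ with
coefficients smooth in $u$. Both Euler--Lagrange equations therefore have the
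form
\begin{equation}\label{EL}
\Delta^2u=\sum a(u)*\nabla^{k_1}u*\cdots*\nabla^{k_n}u,
\qquad n\ge2,\quad k_i\ge1,\quad k_1+\dots+k_n=4 .
\end{equation}

\begin{lem}[$\eps$-regularity]\label{epsreg}
There is $\eps_0=\eps_0(N)>0$ with the following property. Let $g$ be a metric
on $B_1\subset\R^4$ with $\|g-g_{\rm euc}\|_{C^4}\le1/2$, and let $u$ be
biharmonic with $E(u,B_1)\le\eps_0$. Then
\[
\|\nabla u\|_{C^k(B_{1/2})}\le C_k\|\nabla u\|_{L^4(B_1)},
\]
where $C_k$ depends only on $k$, $N$ and bounds for the derivatives of $g$.
\end{lem}

\begin{proof}
This is well known, and for smooth maps the proof is short. Put
$Q=\sum_{k=1}^3|\partial^ku|^{1/k}$. We claim that $(7/8-|x|)Q\le2$ on
$B_{7/8}$ if $\eps_0$ is small. Otherwise take counterexamples with $E\to0$,
and rescale each at a maximum point of this function so that $Q(0)=1$ and
$Q\le2$ on the unit ball. By \eqref{EL} and $L^p$ estimates, a subsequence
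converges in $C^3$ near $0$. The limit is constant and has $Q(0)=1$, which is
absurd. By the claim, \eqref{EL} is a linear elliptic system with bounded
coefficients for $u$ minus its mean on $B_{3/4}$. Interior estimates and the
Poincar\'e inequality finish the proof.
\end{proof}

\section{Geometry of the degenerating necks}\label{secgeo}

The Euler field $x$ of a flat cone satisfies $\nabla x=I$. Approximate
solutions of this equation can be averaged and patched, because the equation
is affine.

\begin{lem}\label{euler}
In the setting of Theorem \ref{einstein}, for large $j$ there is a smooth
vector field $Z_j$ on $\{Cr_j\le r\le1/C\}$ such that $r/2\le|Z_j|\le2r$ and
\[
|\nabla Z_j-I|+r|\nabla^2Z_j|\le C\big(r^\kappa+(r_j/r)^\kappa\big).
\]
In every limit (G2), $Z_j$ converges to $x$ in $C^2$ away from the vertex.
\end{lem}

\begin{proof}
Let $A=\{1\le|x|\le8\}\subset\R^4$ and $Cr_j\le\lambda\le1/C$. By (G2), once
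$C$ and $j$ are large, there is a chart $A/\Gamma\to M_j$ in which
$\lambda^{-2}g_j$ is as close as we wish to the flat metric in $C^4$, and
$r/\lambda$ is as close as we wish to $|x|$. We lift this metric to $A$ and
put $\delta=\lambda^\kappa+(r_j/\lambda)^\kappa$. An Einstein metric satisfies
$\Delta\Rm=\Rm*\Rm$. So (G3) and interior estimates in a slightly larger chart
give $\|\Rm\|_{C^1(A)}\le C\delta$.

\emph{Step 1: one annulus.} The sets $U_\pm=\{x\in A:\pm x_4\ge-|x|/2\}$ cover
$A$ and have connected intersection. Fix a point $x_0$ in the intersection,
and identify each $U_\pm$ with a convex set by a fixed diffeomorphism. Define
$Z_\pm$ on $U_\pm$ by solving $\nabla_sZ_\pm=\partial_s\gamma$,
$Z_\pm(x_0)=0$, along the segments $\gamma(s)$ that start at $x_0$. For a
family $\gamma(s,\sigma)$ of such segments,
\[
\nabla_s(\nabla_\sigma Z_\pm-\partial_\sigma\gamma)
=\Rm(\partial_s\gamma,\partial_\sigma\gamma)Z_\pm ,
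\]
and the bracket on the left vanishes at $s=0$. Integrating in $s$, and
differentiating once with respect to the endpoint, we get
$\|\nabla Z_\pm-I\|_{C^1}\le C\delta$. Since $Z_+-Z_-$ vanishes at $x_0$, it
follows that $\|Z_+-Z_-\|_{C^2(U_+\cap U_-)}\le C\delta$. Patch the two fields
with a fixed partition of unity and average over $\Gamma$. The result is a
$\Gamma$-invariant field $Z^\lambda$ with
$\|\nabla Z^\lambda-I\|_{C^1(A)}\le C\delta$.

\emph{Step 2: the whole neck.} A $\Gamma$-invariant vector field $W$ on a
round annulus has mean zero, because $\Gamma$ fixes no nonzero vector. Hence
\begin{equation}\label{rigid}
\|W\|_{C^2}\le C\|\nabla W\|_{C^1}
\end{equation}
for the flat metric, and by absorption for nearby metrics. Thus
$Z^\lambda-Z^{2\lambda}$ is $O(\delta)$ in $C^2$ on $\{3\le|x|\le4\}$.
Patching across these annuli, for dyadic $\lambda$, gives $Z_j$ with the
stated derivative bounds. The other assertions follow from \eqref{rigid} with
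$W=Z_j-x$.
\end{proof}

\section{Neck analysis}\label{secneck}

In this section $u_j$ are biharmonic maps from arbitrary Riemannian
4-manifolds, and $Z_j$ are nowhere vanishing vector fields on annular regions
in them. Put $\rho=|Z_j|$, $t=\log\rho$, and
\begin{align*}
\eta_j(s)&=\max_{t=s}\big(|\nabla Z_j-I|+\rho|\nabla^2Z_j|+\rho^2|\Ric|\big),\\
f_j(s)&=\max_{t=s}\big(\rho|\nabla u_j|+\rho^2|\nabla^2u_j|\big).
\end{align*}

\begin{defn}\label{defneck}
The regions $\cN_j=\{a_j\le t\le b_j\}$ form a \emph{neck} of length
$T_j=b_j-a_j\to\infty$ if there is a finite group $\Gamma\subset O(4)$ acting
freely on $S^3$, possibly trivial, such that for all $t_j\in[a_j,b_j]$ and all
$L>0$:
\begin{itemize}
\item[(N1)] $(\{|t-t_j|\le L\},e^{-2t_j}g_j)$ converges smoothly to the flat
annulus $\{|\log|x||\le L\}/\Gamma$, and $Z_j\to x$ in $C^2$;
\item[(N2)] $E(u_j,\{|t-t_j|\le L\})\to0$;
\item[(N3)] $\int_{a_j}^{b_j}\eta_j\to0$.
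\end{itemize}
\end{defn}

Fix a neck. Write $m_j=(a_j+b_j)/2$, $d_j(s)=\min(s-a_j,b_j-s)$ and
$c_\Gamma=2\pi^2/|\Gamma|$. By (N1), the function $t$ pushes the measure
$\rho^{-4}dV$ forward to $(c_\Gamma+o(1))\,ds$, uniformly on $[a_j,b_j]$. By
(N2) and Lemma \ref{epsreg}, there are positive numbers $\eps_j\to0$ with
$f_j\le\eps_j$ on $[a_j,b_j]$. We fix any such numbers.

\subsection{The Poho\v{z}aev constant}
Let $\cD u=\Pi(u)\Delta u$, where $\Pi$ is the identity in the extrinsic case
and the projection onto $TN$ in the intrinsic case. For a vector field $W$ on
the domain, set
\[
S(W)=\big\langle\cD u,\;2\nabla^2u\cdot\nabla W+du(\Delta W+\Ric W)\big\rangle
-\tfrac12|\cD u|^2\dv W .
\]
Vary $u$ by composing it with the flow of $W$. Then $\Pi(u)$ varies by
$W(\Pi(u))$, and $\Delta u$ varies by
\[
\Delta(du(W))=W(\Delta u)+2\nabla^2u\cdot\nabla W+du(\Delta W+\Ric W).
\]
So $\frac12|\cD u|^2$ varies by $S(W)+\dv(\frac12|\cD u|^2W)$. For biharmonic
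$u$ we conclude that
\begin{equation}\label{stat}
\int S(W)=0\qquad\text{whenever $W$ has compact support.}
\end{equation}
Since $\langle\cD u,\Delta u\rangle=|\cD u|^2$ and the dimension is four, the
two terms of $S(W)$ containing $\nabla W$ cancel if $\nabla W=I$. Therefore
\begin{equation}\label{SZ}
|S(Z_j)|\le C\eta_j(t)\,|\nabla^2u_j|
\big(|\nabla^2u_j|+\rho^{-1}|\nabla u_j|\big).
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Define
\begin{equation}\label{defP}
P_j(s)=\int_{\{s\le t\le s+1\}}S\big(\chi(t-s)Z_j\big),\qquad p_j=P_j(m_j).
\end{equation}
These numbers are unchanged by scaling the metric, and $|p_j|\le C\eps_j^2$.
For $a_j\le s\le s'\le b_j-1$, apply \eqref{stat} to
$W=(\chi(t-s)-\chi(t-s'))Z_j$. With \eqref{SZ}, this gives
\begin{equation}\label{Pvar}
|P_j(s')-P_j(s)|=\Big|\int_{\{s+1\le t\le s'+1\}}S(Z_j)\Big|
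\le C\int_{s+1}^{s'+1}\eta_jf_j^2 .
\end{equation}

We also need the value of \eqref{defP} for the model $v=q\log|x|$, $q\in\R^K$,
on the flat cone, with $\cD v=\Delta v$. For $W=\chi(\log|x|)x$ we have
$\dv W=4\chi+\chi'$ and
\[
\Delta v=\frac{2q}{|x|^2},\qquad
\nabla^2v\cdot\nabla W=\frac{(2\chi-\chi')q}{|x|^2},\qquad
dv(\Delta W)=\frac{(\chi''+4\chi')q}{|x|^2}.
\]
Hence $|x|^4S(W)=2|q|^2(\chi'+\chi'')$, and
\begin{equation}\label{model}
P=2c_\Gamma|q|^2 .
\end{equation}

\subsection{The pointwise estimate}
Set
\[
w_j(s)=|p_j|^{1/2}+\eps_je^{-d_j(s)/2}.
\]

\begin{prop}\label{main}
On every neck the following hold.
\begin{itemize}
\item[(i)] $f_j\le Cw_j$ on $[a_j,b_j]$.
\item[(ii)] If $d_j(t_j)\to\infty$, then in the limit (N1) a subsequence of
$u_j/w_j(t_j)$ converges, up to additive constants, to $q\log|x|$ in
$C^\infty_{\rm loc}$. Moreover $2c_\Gamma|q|^2=\lim|p_j|/w_j(t_j)^2$.
\end{itemize}
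\end{prop}

\begin{proof}
Let $K_j\ge1$ be the least number with $f_j\le K_jw_j$ on $[a_j,b_j]$. Take
$t_j$ with $d_j(t_j)\to\infty$ and a value $y_j$ of $u_j$ on $\{t=t_j\}$. Put
$h_j=K_jw_j(t_j)$ and $v_j=(u_j-y_j)/h_j$. Then
\[
f_j(s)\le h_je^{|s-t_j|/2}\qquad\text{on }[a_j,b_j].
\]
By Lemma \ref{epsreg}, a subsequence of $v_j$ converges smoothly to a function
$v$ on $(\R^4\setminus0)/\Gamma$ with
$|x||\nabla v|\le|x|^{1/2}+|x|^{-1/2}$. Each term on the right of \eqref{EL}
has at least two differentiated factors. One stays bounded after division by
$h_j$, and the others tend to zero. Hence $\Delta^2v=0$. For the same reason
$\cD u_j/h_j\to\Delta v$.

Expand $v$ in spherical harmonics. A coefficient of degree $k\ge1$ is a
combination of $|x|^{\pm k}$ and $|x|^{\pm(k+2)}$. The coefficient of degree
$0$ is a combination of $1$, $\log|x|$ and $|x|^{\pm2}$. The growth bound
leaves only $v=q\log|x|+\text{const}$. By \eqref{model},
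$P_j(t_j)/h_j^2\to2c_\Gamma|q|^2$.

Between $m_j$ and $t_j$ we have $w_j\le w_j(t_j)$. So \eqref{Pvar} and (N3)
give
\[
|P_j(t_j)-p_j|\le Ch_j^2\int_{a_j}^{b_j}\eta_j=o(h_j^2).
\]
Therefore
\begin{equation}\label{q}
2c_\Gamma|q|^2=\lim\frac{p_j}{h_j^2}=\lim\frac{|p_j|}{K_j^2w_j(t_j)^2}.
\end{equation}

Suppose that $K_j\to\infty$ along a subsequence. Choose $t_j$ with
$f_j(t_j)=K_jw_j(t_j)$. Then $K_j\eps_je^{-d_j(t_j)/2}\le\eps_j$, so
$d_j(t_j)\to\infty$. The last quotient in \eqref{q} is at most $K_j^{-2}$, so
$q=0$. This contradicts $f_j(t_j)/h_j=1$. Thus $K_j$ is bounded, which is (i).
Part (ii) follows from \eqref{q} along a subsequence on which $K_j$ converges.
\end{proof}

\subsection{Energy and oscillation}

\begin{cor}\label{cor}
Suppose that $E(u_j,\cN_j)$ is bounded. Then
\[
\int_{\cN_j}|\nabla^2u_j|^2=2|p_j|T_j+o(1),\qquad
\int_{\cN_j}|\nabla u_j|^4\to0 .
\]
Moreover, $\osc_{\cN_j}u_j\to0$ if and only if $|p_j|T_j^2\to0$.
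\end{cor}

\begin{proof}
Let $L_j=\min(\eps_j^{-1},T_j/4)$. The part of the neck where $d_j\le L_j$ has
energy at most $C\eps_j$, and $|p_j|L_j\le C\eps_j$. On the rest, Proposition
\ref{main} and $|\nabla^2\log|x||^2=4|x|^{-4}$ give, uniformly,
\[
\rho^4|\nabla^2u_j|^2=2|p_j|/c_\Gamma+o(w_j^2),\qquad
\rho^4|\nabla u_j|^4=o(w_j^2).
\]
Integrate, using $\int w_j^2\le2|p_j|T_j+4\eps_j^2$. This shows first that
$|p_j|T_j$ is bounded, and then gives both formulas.

The level sets of $t$ are connected and have diameter at most $C\rho$. So
\[
\osc_{\cN_j}u_j\le C\eps_j+C\int_{a_j}^{b_j}w_j\le C\eps_j+C|p_j|^{1/2}T_j .
\]
For the converse put $\nu_j=(|p_j|/2c_\Gamma)^{1/2}$. Suppose that
$\nu_jT_j\ge4\delta>0$ along a subsequence; we may take $\delta$ small. On
$I_j=[m_j,m_j+\delta/\nu_j]$ we have $d_j\ge T_j/4$, so $w_j\le C\nu_j$ for
large $j$. Let $\Phi_j(s)=\int_{\{t=s\}}\partial_n\Delta u_j$, with $n$ the
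outward normal. By Proposition \ref{main}(ii) and \eqref{EL}, uniformly on
$\{t\in I_j\}$,
\[
|du_j(Z_j)|=\nu_j+o(\nu_j),\quad
\Phi_j(t)=-4c_\Gamma\,du_j(Z_j)+o(\nu_j),\quad
\rho^4|\Delta^2u_j|\le C\nu_j^2 .
\]
By the divergence theorem, $\Phi_j$ varies by at most $C\delta\nu_j$ on $I_j$.
Hence $du_j(Z_j)$ varies by at most $(C\delta+o(1))\nu_j$. An integral curve
of $Z_j$ crosses $\{t\in I_j\}$ in time $(1+o(1))\delta/\nu_j$. If $\delta$ is
small, $u_j$ therefore moves by at least $\delta/2$ along it.
\end{proof}

\begin{rem}\label{gap}
An argument confined to the neck cannot show that $p_j$ vanishes. Indeed
$x\mapsto\exp(\sqrt{-1}\,q\log|x|)\in S^1$ is biharmonic in both senses for
every $q\in\R$. The error in \cite{CZ} occurs in Subsection 6.2 there. An
identity $cA(cs)-A(s)=P(s)/s$, in which $c>1$ and $A(s)$ is an integral over
the sphere of radius $s$, is integrated to
\[
c\int_{cr}^{c^2r}A-\int_r^{cr}A=\int_r^{cr}\frac{P(s)}s\,ds .
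\]
The first factor $c$ should have been absorbed by the change of variables. For
$u=\log|x|$ on $\R^4$ one has $P=0$ and $A(s)=-4\pi^2/s$, and the displayed
formula fails. The radial energy estimate in \cite[Subsection 6.3]{CZ} depends
on the resulting factor $c-1$.
\end{rem}

\section{Blow-up analysis}\label{secblow}

\subsection{The bubble-neck decomposition}
The construction is the usual one, cf.\ \cite{Pa}. It needs an energy gap.

\begin{lem}\label{energygap}
Nonconstant biharmonic maps $(\R^4\setminus0)/\Gamma\to N$ have energy at
least $\eps(N,\Gamma)>0$.
\end{lem}

\begin{proof}
Suppose that $u_j$ are nonconstant and $E(u_j)\to0$. Take $Z_j=x$, so that
$\eta_j=0$. By Lemma \ref{epsreg}, $f_j(s)\to0$ as $s\to\pm\infty$. By
\eqref{Pvar}, $P_j$ is constant, and hence zero. Dilate so that $f_j$ is
largest at $0$. Apply Proposition \ref{main}(i) on $[-j,j]$ with
$\eps_j=f_j(0)$. It gives $\eps_j\le C\eps_je^{-j/2}$, a contradiction.
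\end{proof}

Assume \eqref{hyp}. We pass to subsequences freely. Suppose that a pointed
rescaling $(M_j,\lambda_j^{-2}g_j)$ converges to an orbifold, smoothly off the
singular points. By Lemma \ref{epsreg}, the maps $u_j$ converge smoothly off
the singular points and finitely many regular \emph{concentration points}.
Every neighbourhood of a concentration point carries energy at least $\eps_0$
in the limit. For $\lambda_j=1$ the limit map is $u_\infty$. For
$\lambda_j\to0$ it is called a \emph{bubble}, and it may be constant.

Start with $M_\infty$. Given a limit at scale $\lambda_j$ and a singular or
concentration point $y$ of it, choose an inner limit at a scale
$\mu_j\ll\lambda_j$ as follows.

\emph{Degenerating case.} If $y$ is singular, take the ALE space of Theorem
\ref{einstein} and the field $Z_j$ of Lemma \ref{euler}.

\emph{Ordinary case.} If $y$ is regular, take a smallest ball $B(y_j,\mu_j)$
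of energy $\eps_0/2$ among those centred in a small fixed closed neighbourhood
of $y$. Then $y_j\to y$, and the inner limit is a bubble on $\R^4$ with energy
at least $\eps_0/2$ and no concentration point. Take
$Z_j=\nabla\frac12d(y_j,\cdot)^2$. The metrics $\lambda_j^{-2}g_j$ converge
smoothly near $y$, so normal coordinates give
\begin{equation}\label{ordinary}
\eta_j(t)\le C(\rho/\lambda_j)^2\qquad\text{for all }0<\rho\le\lambda_j/C .
\end{equation}

In both cases consider the intermediate scales
$\mu_j\ll\sigma_j\ll\lambda_j$ for which
\[
\liminf_j E(u_j,\{\sigma_j\le\rho\le2\sigma_j\})>0 .
\]
The bubble at such a scale lives on a flat cone. It is nonconstant, or it has
a concentration point other than the vertex. By Lemma \ref{energygap}, a
definite amount of energy lies at this scale in either case. So the number of
such scales with mutual ratios tending to $0$ or $\infty$ is bounded. Choose a
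subsequence for which this number is largest, and add the corresponding
bubbles. Repeat the procedure at the singular and concentration points of all
new limits, other than cone vertices. It terminates, since there are finitely
many ALE spaces and each ordinary step uses energy $\eps_0/2$ in a separate
region.

For consecutive scales $\sigma_j\ll\sigma_j'$ at one point $y$, including
$\mu_j$ and $\lambda_j$, put $a_j=\log\sigma_j+L_j$ and
$b_j=\log\sigma_j'-L_j$. If $L_j$ is a large constant, the maps converge
smoothly on each piece of the complement of the regions
$\cN_j^l=\{a_j\le t\le b_j\}$. So we may let $L_j\to\infty$ so slowly that all
lengths tend to infinity, $u_j$ stays uniformly close to the limit maps on
these pieces, and
\begin{equation}\label{decomp}
E(u_j)=E(u_\infty)+\sum_iE(\omega^i)+\sum_lE(u_j,\cN^l_j)+o(1).
\end{equation}
Each $\cN_j^l$ is a neck. Conditions (N1) and (N3) follow from (G2), (G3) and
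Lemma \ref{euler}, or from \eqref{ordinary}. Condition (N2) holds because no
further intermediate scale can be added.

\subsection{Proof of Theorem \ref{thmB}}
The energy identity and the no neck criterion follow from \eqref{decomp} and
Corollary \ref{cor}. It remains to bound $p_j$.

Suppose that the neck is ordinary. Then $Z_j$ is smooth on the whole ball
$B=B(y_j,R)$, where $R=e^{m_j+1}$. Applying \eqref{stat} to
$(1-\chi(t-m_j))Z_j$ gives $p_j=\int_BS(Z_j)$. By \eqref{SZ},
\eqref{ordinary} and H\"older's inequality,
\[
|p_j|\le\frac C{\lambda_j^2}\int_B
\big(R^2|\nabla^2u_j|^2+R|\nabla^2u_j||\nabla u_j|\big)
\le C\frac{R^2}{\lambda_j^2}\le Ce^{-T_j}.
\]

Suppose that $N$ is homogeneous, and let $\xi$ be one of the Killing fields in
the definition. The neck separates $M_j$, so $\zeta=\chi(t-m_j)$ extends by
the constants $0$ and $1$. Vary $u_j$ in the direction $\zeta\,\xi(u_j)$. The
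flow of $\xi$ preserves $|\cD u_j|^2$ pointwise, so only terms with
derivatives of $\zeta$ remain:
\[
\int\big\langle\cD u_j,\;\xi(u_j)\Delta\zeta
+2\nabla\zeta\cdot\nabla(\xi(u_j))\big\rangle=0 .
\]
Divide by $w_j(m_j)$ and use Proposition \ref{main}(ii) with $t_j=m_j$. Along
a subsequence, $u_j$ tends to a constant $z\in N$ on the support of
$\nabla\zeta$, and $q\in T_zN$. The identity becomes
$4c_\Gamma\langle q,\xi(z)\rangle=0$. The vectors $\xi(z)$ span $T_zN$, so
$q=0$. As this applies to every subsequence, $|p_j|=o(w_j(m_j)^2)$. Since
$w_j(m_j)^2\le2|p_j|+2\eps_j^2e^{-T_j/2}$, we get $|p_j|\le Ce^{-T_j/2}$.
\qed

\section{A counterexample on the K3 surface}\label{secex}

\subsection{The domain and the target}
Let $M_\infty\subset\CP^3$ be a quartic surface whose only singularity is one
node. It has a Ricci flat K\"ahler orbifold metric \cite{KT}, so its
holomorphic vector fields are parallel. Its minimal resolution $M$ is a K3
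surface. By the gluing theorem of Arezzo and Pacard \cite[Theorem 1.3]{AP},
there are $r_j\to0$ and K\"ahler metrics $g_j$ of constant scalar curvature on
$M$ with these properties. The metrics $g_j$ converge smoothly to the orbifold
metric away from the node, their K\"ahler classes converge to its class, and
$r_j^{-2}g_j$ converges smoothly to the Eguchi--Hanson metric on compact
subsets of $X=T^*S^2$.

The Ricci form of $g_j$ is harmonic and exact, so $g_j$ is Ricci flat. The
volumes converge. The diameters are then bounded, since balls about a fixed
regular point have at least linear volume growth. By the Gauss--Bonnet
formula, the integrals of $|\Rm|^2$ over $M$, $M_\infty$ and $X$ are the same
multiple of $24$, $45/2$ and $3/2$. No curvature is left for another ALE
bubble. Thus Theorem \ref{einstein} applies with the single bubble $X$, the
scales $r_j$, and $\Gamma=\{\pm1\}$. In particular $c_\Gamma=\pi^2$.

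Let $Y_0$ be the regular part of $M_\infty$ and let $Y_1=X$. For large $j$ we
regard any given compact subsets of $Y_0$ and $Y_1$ as disjoint subsets of
$M$. Put $\ell_j=\log(1/r_j)$. Let $\rho=|Z_j|$ and $t=\log\rho$, with $Z_j$
from Lemma \ref{euler}, and in this section let $d(t)=\min(-t,t+\ell_j)$. That
lemma gives $\rho^2|\nabla t|^2=1+O(e^{-\kappa d})$ and
$\rho^2\Delta t=2+O(e^{-\kappa d})$. So for a function $\varphi$ of one
variable,
\begin{equation}\label{lap}
\rho^2\Delta(\varphi(t))=\varphi''+2\varphi'
+O(e^{-\kappa d})\big(|\varphi'|+|\varphi''|\big).
\end{equation}
The density of the push-forward of $\rho^{-4}dV$ by $t$ is bounded, and it
tends to $\pi^2$ as $d\to\infty$.

Let $F\subset\R^n$ be a smoothly embedded copy of $\CP^2$ with $0\in F$.
Define
\[
\iota:\R\times F\to\R^{2+2n},\qquad
\iota(\psi,\phi)=(\cos\psi,\ \sin\psi,\ \phi,\ \phi\sin\psi).
\]
Its image $N$ is a graph over $S^1\times F$. On the closed Ricci flat manifold
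$(M,g_j)$, integration by parts gives
\begin{equation}\label{boch}
\int|\nabla^2v|^2=\int|\Delta v|^2,\qquad
\int|\nabla v|^4\le C\|v\|_\infty^2\int|\nabla^2v|^2 .
\end{equation}
So for $(\psi,\phi)\in W^{2,2}(M,\R\times F)$ and $u=\iota(\psi,\phi)$,
\begin{equation}\label{J}
J_j(\psi,\phi):=\int_M|\Delta u|^2
=\int_M|\Delta\psi|^2+|\nabla\psi|^4+|\nabla^2\phi|^2
+|\nabla^2(\phi\sin\psi)|^2 .
\end{equation}

We need two lemmas of a standard kind. They are proved in the appendices.

\begin{lem}\label{cut}
Let $Y$ be $F$ or $\R\times F$, and let $A=\{1<|x|<2\}\subset\R^4$. Suppose
that $U\in W^{2,2}(A,Y)$ and that $\delta=\int_A|\nabla^2U|^2+|\nabla U|^2$ is
small enough. Then there is $\tilde U\in W^{2,2}(A,Y)$ with
$E(\tilde U,A)\le C\delta$ which equals $U$ near a chosen boundary sphere and
is constant near the other. If $U$ is even, so is $\tilde U$.
\end{lem}

\begin{lem}\label{reg}
Fix $j$. Suppose that $U\in W^{2,2}(M,\R\times F)$ minimizes $J_j$ among all
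such maps in a $W^{1,2}$-neighbourhood of $U$. Then $\iota\circ U$ is a smooth
extrinsic biharmonic map.
\end{lem}

\subsection{A constrained minimization}
Each $Y_i$ contains a closed oriented surface of nonzero self-intersection: a
hyperplane section in $Y_0$, and the zero section in $Y_1$. Let $\Omega$ be a
closed 2-form representing a generator of $H^2(F;\mathbb Z)$. Since $\CP^2$ is
the 4-skeleton of $K(\mathbb Z,2)$, there are smooth maps $\gamma_i:Y_i\to F$,
equal to $0$ outside a compact set, such that $\gamma_i^*\Omega$ is Poincar\'e
dual to these surfaces. For a map $\phi$ from $Y_i$ or $M$ to $F$, put
\[
D_i(\phi)=\int\phi^*\Omega\wedge\gamma_i^*\Omega .
\]
Then $D_i(\gamma_i)\ne0$. The functional $D_i$ is continuous under strong
$W^{1,2}_{\rm loc}$ convergence, and it is an integer for smooth maps. It is
therefore an integer on $W^{2,2}(M,F)$, because smooth maps are dense in
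$W^{1,4}(M,F)$ (mollify and project, as in \cite[Section 4]{SU}).

Fix $\theta\ge0$ and choose odd positive integers $k_j$ with
\[
4\pi^4k_j^2/\ell_j\to\theta .
\]
Fix small closed balls $B_i\subset Y_i$, and let $[\psi]_i$ be the mean of
$\psi$ over $B_i$ for the metric of $Y_i$. Let $\cA_j$ be the set of
$(\psi,\phi)\in W^{2,2}(M,\R\times F)$ such that
\begin{equation}\label{constr}
D_i(\phi)=D_i(\gamma_i)\quad(i=0,1),\qquad
|[\psi]_0|\le1,\qquad|[\psi]_1-\pi k_j|\le1 .
\end{equation}

\begin{lem}\label{upper}
Let $\phi^i\in W^{2,2}_{\rm loc}(Y_i,F)$ have finite energy and satisfy
$D_i(\phi^i)=D_i(\gamma_i)$. Then
\[
\limsup_j\ \inf_{\cA_j}J_j\le\theta+\sum_{i=0,1}\int_{Y_i}|\nabla^2\phi^i|^2 .
\]
\end{lem}

\begin{proof}
The end of $Y_i$ is asymptotic to $\R^4/\{\pm1\}$, with $|x|\to0$ for $i=0$
and $|x|\to\infty$ for $i=1$. Apply Lemma \ref{cut} on a rescaled annulus far
out in the end. This makes $\phi^i$ equal to a constant $z$ beyond that
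annulus, with an arbitrarily small change of energy. Next take a smooth path
$c:\R\to F$ equal to $z$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For
large $R$, the map $c(|\log|x||/R)$ on the end has energy $O(1/R)$. These
changes do not affect $D_i$. So we may assume that $\phi^i=0$ outside a
compact set.

Let $\phi:M\to F$ equal $\phi^0$ and $\phi^1$ on their supports, and $0$
elsewhere. Let $\beta:[0,1]\to\R$ be smooth, equal to $0$ near $0$ and to $1$
near $1$. Put $\psi=\pi k_j\beta(-t/\ell_j)$, extended by constants. For large
$j$ we have $(\psi,\phi)\in\cA_j$ and $\phi\sin\psi\equiv0$. By \eqref{lap},
\[
\int|\Delta\psi|^2=\frac{4\pi^4k_j^2}{\ell_j}
\Big(\int_0^1\beta'^2+o(1)\Big),\qquad
\int|\nabla\psi|^4\le\frac{Ck_j^4}{\ell_j^3}\to0 .
\]
Since $\int_0^1\beta'^2$ can be arbitrarily close to $1$, the lemma follows
from \eqref{J}.
\end{proof}

\begin{lem}\label{lower}
If $(\psi_j,\phi_j)\in\cA_j$ and $J_j(\psi_j,\phi_j)\le C$, then
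$\liminf_j\int|\Delta\psi_j|^2\ge\theta$.
\end{lem}

\begin{proof}
Fix a large $L$ and let $G=\chi(d(t)-L)\,e^{-2t}$, extended by zero. The
function $e^{-2t}$ solves $\varphi''+2\varphi'=0$. So \eqref{lap}, (G2) and
the divergence theorem give
\[
\rho^4|\Delta G|\le Ce^{-\kappa d},\qquad
\int G^2=(\pi^2+o(1))\ell_j,\qquad
\int_{\{t\le-\ell_j/2\}}\Delta G\to-2\pi^2 .
\]
Let $\bar\psi_j=\pi k_j$ where $t\le-\ell_j/2$, and $\bar\psi_j=0$ where
$t>-\ell_j/2$. Consider an annulus $\{s\le t\le s+1\}$ in either half of the
support of $G$. It is joined to the corresponding ball $B_i$ by at most
$Cd(s)$ overlapping annuli and a fixed compact connected subset of $Y_i$.
Apply the Poincar\'e inequality on each of these sets. Since
$\|\nabla\psi_j\|_4\le C$, we obtain from \eqref{constr}
\[
\int_{\{s\le t\le s+1\}}|\psi_j-\bar\psi_j|\,\rho^{-4}\le Cd(s).
\]
Summing against $e^{-\kappa d}$ shows that
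$\int(\psi_j-\bar\psi_j)\Delta G=O(1)$. Hence
\[
\int G\,\Delta\psi_j=\int\psi_j\,\Delta G=-(2\pi^3+o(1))k_j+O(1).
\]
By the Cauchy--Schwarz inequality,
$\liminf\|\Delta\psi_j\|_2\ge\lim2\pi^2k_j/\sqrt{\ell_j}=\sqrt\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
By Lemma \ref{upper} with $\phi^i=\gamma_i$, we have $\inf_{\cA_j}J_j\le C$
for large $j$. For fixed $j$, a minimizing sequence is bounded in $W^{2,2}$.
The conditions \eqref{constr} pass to weak limits, and $J_j$ is weakly lower
semicontinuous. So there is a minimizer $(\psi_j,\phi_j)$. Put
$u_j=\iota(\psi_j,\phi_j)$. By \eqref{boch}, $E(u_j)\le C$.

Along a subsequence, $\phi_j$ converges on each $Y_i$ to a map $\phi^i$,
weakly in $W^{2,2}_{\rm loc}$ and strongly in $W^{1,2}_{\rm loc}$. This map
has finite energy and $D_i(\phi^i)=D_i(\gamma_i)$, so it is not constant. Let
$e_0=\sum_i\int_{Y_i}|\nabla^2\phi^i|^2$. Lower semicontinuity and Lemmas
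\ref{lower} and \ref{upper} give
\[
\liminf\int|\nabla^2\phi_j|^2\ge e_0,\qquad
\liminf\int|\Delta\psi_j|^2\ge\theta,\qquad
\limsup J_j(\psi_j,\phi_j)\le e_0+\theta .
\]
Comparing with \eqref{J}, we conclude that
\begin{equation}\label{limits}
\begin{gathered}
\int|\nabla^2u_j|^2\to e_0+\theta,\qquad\int|\nabla^2\phi_j|^2\to e_0,\\
\int|\nabla\psi_j|^4+|\nabla^2(\phi_j\sin\psi_j)|^2\to0 .
\end{gathered}
\end{equation}

\emph{The maps are biharmonic.} By \eqref{limits}, along a subsequence,
$\psi_j\to c_0$ on $Y_0$ and $\psi_j-\pi k_j\to c_1$ on $Y_1$ in
$W^{1,4}_{\rm loc}$, with constants $c_i\in[-1,1]$. By \eqref{boch} and
\eqref{limits}, $\nabla(\phi_j\sin\psi_j)\to0$ in $L^4$. So $\phi^i\sin c_i$
is constant. Since $\phi^i$ is not constant, $c_i=0$. The two inequalities in
\eqref{constr} are therefore strict for large $j$. The $D_i$ are continuous
and integer valued, so $\cA_j$ contains all $W^{2,2}$ maps that are close to
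$(\psi_j,\phi_j)$ in $W^{1,2}$. By Lemma \ref{reg}, $u_j$ is a smooth
extrinsic biharmonic map.

\emph{Proof of (c).} Since $k_j$ is odd, the limits of $u_j$ on $Y_0$ and
$Y_1$ are
\[
u_\infty=(1,0,\phi^0,0),\qquad\omega=(-1,0,\phi^1,0).
\]

\emph{Proof of (a).} Apply the decomposition of Section \ref{secblow}, and
consider a bubble other than $\omega$. Its $S^1$-component is constant, by
\eqref{limits}. Compact subsets of $Y_0$ and $Y_1$ that avoid the
concentration points account for as much of $e_0$ as we wish. So
\eqref{limits} also shows that its $F$-component has zero Hessian. The
gradient of that component has constant length and lies in $L^4$ on a cone, so
it vanishes. The bubble is thus constant. Every concentration point produces a
nonconstant bubble, so there are none. This proves (a).

\emph{Proof of (b).} By (a) and Corollary \ref{cor},
$\int|\nabla u_j|^4\to\int|\nabla u_\infty|^4+\int|\nabla\omega|^4$. Add this
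to the first limit in \eqref{limits}. \qed

\medskip
By (a), the energy $\theta$ is lost inside every neighbourhood of the singular
point. So for $\theta>0$ the local energy identity in \cite[Theorem 1.2]{CZ}
fails along every subsequence.

\appendix

\section{Proof of Lemma \ref{cut}}

We mollify with a variable radius, an idea of Schoen and Uhlenbeck. Choose a
smooth radial function $\sigma\ge0$ with compact support in $A$, with
$|\nabla\sigma|\le1/2$, and positive on $A'=\{5/4\le|x|\le7/4\}$. Let $V(x)$
be the mean of $U(x+\sigma(x)z)$ over $|z|\le1$, and let $\bar U$ be the mean
of $U$ over $A$. The maps $x\mapsto x+\sigma(x)z$ are diffeomorphisms of $A$,
bounded in $C^2$, with Jacobian at least $1/2$. Hence
$\|V-\bar U\|_{W^{2,2}}^2\le C\delta$.

The Sobolev inequality gives $\|\nabla U\|_4\le C\sqrt\delta$. By the
Poincar\'e inequality on $B(x,\sigma(x))$ and on $A$, both $V(x)$ and $\bar U$
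lie within $C\sqrt\delta$ of $Y$. On $A'$ we also have
$|V-\bar U|\le C\sqrt\delta$. Let $\zeta$ be a radial cutoff equal to $1$ on
the chosen side of $A'$ and to $0$ on the other side. Let $\tilde U$ be the
nearest point projection of $\bar U+\zeta(V-\bar U)$ to $Y$. It has the
required boundary behaviour and symmetry. The chain rule and the Sobolev
inequality give $E(\tilde U,A)\le C(\delta+\delta^2)$. \qed

\section{Proof of Lemma \ref{reg}}

Here constants may depend on $j$ and $U$. Put $u=\iota\circ U$ and
$e=|\nabla^2u|^2+|\nabla u|^4$. Recall that $J_j(U)=\int|\nabla^2u|^2$, and
note that
\[
|\nabla^2U|^2\le|\nabla^2u|^2\le C(|\nabla^2U|^2+|\nabla U|^4).
\]

\emph{Step 1: decay, by Widman's hole filling.} For $x\in M$ and
$B_R=B(x,R)$, let
\[
\Theta(R)=\int_{B_R}|\nabla^2U|^2+d(x,\cdot)^{-2}|\nabla U|^2 .
\]
Apply the Hardy and Sobolev inequalities to $|\nabla U|$ times a cutoff. This
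gives
\[
\Theta(R)+\|\nabla U\|_{L^4(B_R)}^2
\le C\int_{B_{2R}}|\nabla^2U|^2
+\frac C{R^2}\int_{B_{2R}\setminus B_R}|\nabla U|^2 .
\]
The right side tends to zero with $R$, uniformly in $x$. For small $R$, Lemma
\ref{cut} in normal coordinates yields a map that equals $U$ outside $B_{2R}$,
is constant on $B_R$, and is close to $U$ in $W^{1,2}$. By minimality,
$\int_{B_{2R}}|\nabla^2U|^2\le C(\Theta(2R)-\Theta(R))$. Hence
$\Theta(R)\le C(\Theta(2R)-\Theta(R))$, that is,
$\Theta(R)\le\frac C{C+1}\Theta(2R)$. By iteration there is $\alpha>0$ with
\[
\mu_R(x):=\int_{B(x,R)}e\le CR^\alpha .
\]
Fubini's theorem gives $\int_M\mu_R\le CR^4$, and therefore
\begin{equation}\label{mu}
\int_M\mu_R^{\,s}\le CR^{4+\alpha(s-1)}\qquad(s\ge1).
\end{equation}

\emph{Step 2: the equation.} Let $\Pi$ be the projection onto $TN$. For smooth
$\varphi:M\to\R^K$ and small $\eps$, the nearest point projection of
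$u+\eps\varphi$ to $N$ lifts to a competitor for $U$. So
$\int\langle\Delta u,\Delta(\Pi(u)\varphi)\rangle=0$. For
$\tau=\Pi(u)\Delta u$ this reads
\begin{equation}\label{weak}
\Delta\tau=2\dv\big(\nabla(\Pi(u))\,\Delta u\big)-\Delta(\Pi(u))\,\Delta u .
\end{equation}
Let $I_k$ be the integral operator with kernel $d(x,y)^{k-4}$. Green's formula
on $M$ and $|\Delta u-\tau|\le C|\nabla u|^2$ give
\begin{equation}\label{pot}
|\Delta u|\le C\big(1+I_1(e^{3/4})+I_2(e)+|\nabla u|^2\big),\qquad
|\nabla u|\le CI_1(e^{1/2}).
\end{equation}

\emph{Step 3: higher integrability.} By H\"older's inequality, with sums over
dyadic $R\le1$,
\[
I_1(e^{3/4})+I_2(e)\le C+C\sum R^{-2}\mu_R^{3/4},\qquad
I_1(e^{1/2})\le C+C\sum R^{-1}\mu_R^{1/2}.
\]
For $p\ge2$, \eqref{mu} gives
\[
\|R^{-2}\mu_R^{3/4}\|_p\le CR^{-2+\frac4p+\alpha(\frac34-\frac1p)},\qquad
\|R^{-1}\mu_R^{1/2}\|_{2p}\le CR^{-1+\frac2p+\alpha(\frac12-\frac1{2p})}.
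\]
Both exponents equal $\alpha/4$ at $p=2$. So both series converge for some
$p>2$, and $u\in W^{2,p}$.

If $u\in W^{2,p}$ with $2<p<6$, then \eqref{pot} and the
Hardy--Littlewood--Sobolev inequality give $u\in W^{2,p'}$, where
$\frac12-\frac1{p'}=\frac32\big(\frac12-\frac1p\big)$. By iteration,
$u\in W^{2,p}$ for all finite $p$. Now \eqref{weak} gives $\tau\in W^{1,p}$,
so $u\in W^{3,p}$. Repeating this last step shows that $u$ is smooth. \qed

\end{document}
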